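\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NEG}{\operatorname{NEG}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title{Maximal rank and six essentially distinct points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a blow up of $\pr^2$ at six points, possibly infinitely near,
and let $L$ be the pullback of a line. Guardo and Harbourne proved that if
$-K_X$ is nef, then the multiplication map
$H^0(X,F)\otimes H^0(X,L)\to H^0(X,F+L)$ has maximal rank for every nef
divisor $F$. Their proof goes through 90 configuration types. We give a
short proof, valid in all characteristics, which uses neither a
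classification nor generators of nef cones. It also removes the hypothesis
on $-K_X$. Thus the graded Betti numbers of a fat point ideal supported at
any six essentially distinct points are determined by the multiplicities
and the configuration type.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection*{Infinitely near points and Blow ups}
Fix an algebraically closed field $k$ of any characteristic. Consider a
morphism
$$\pi:X=X_6\to X_5\to\cdots\to X_0=\pr^2$$
in which $X_i\to X_{i-1}$ is the blow up of a point $p_i\in X_{i-1}$. One
calls $p_1,\ldots,p_6$ \emph{essentially distinct} points of the plane. If
$i>j$ and $p_i$ maps to $p_j$, then $p_i$ is \emph{infinitely near} $p_j$.
A point which is infinitely near no other is \emph{proper}, and we identify
it with its image in $\pr^2$.

Write $L$ for the pullback of a line and $E_i$ for the total transform on
$X$ of the exceptional curve over $p_i$. These give an orthogonal basis of
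the class group $\Cl(X)$, with $L^2=1$ and $E_i^2=-1$. The canonical class
is $K_X=-3L+E_1+\cdots+E_6$. The (ordered) \emph{configuration type} of the
points is the set $\NEG(X)$ of classes of prime divisors of negative
self-intersection, written in this basis.

\subsection*{Fat points and Multiplication maps}
Let $R=k[\pr^2]$. For nonnegative integers $m_i$, the fat point subscheme
$Z=m_1p_1+\cdots+m_6p_6$ has the ideal $I(Z)\subseteq R$ given by
$$I(Z)_t=H^0(X,F(Z,t)),\qquad F(Z,t)=tL-m_1E_1-\cdots-m_6E_6.$$
Its graded Betti numbers are the exponents in the minimal free resolution
\begin{equation}\label{res}
0\to\bigoplus_t R[-t]^{s_t}\to\bigoplus_t R[-t]^{g_t}\to I(Z)\to0.
\end{equation}
For each class $F$ there is a multiplication map
$$\mu_F:H^0(X,F)\otimes H^0(X,L)\to H^0(X,F+L),$$
and $g_{t+1}$ is the dimension of the cokernel of $\mu_{F(Z,t)}$. After
fixed components are removed, only nef classes $F$ need to be considered.

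\subsection*{Goals and Motivation}
The main theorem of Guardo and Harbourne \cite[Theorem 4.3]{GH2} says that
if $-K_X$ and $F$ are nef, then $\mu_F$ has \emph{maximal rank}; that is, it
is injective or surjective. The statement is the same for every
configuration type, but its proof treats the types separately. Our goal is
one argument that applies to all of them.

\subsection*{Previous Work}
Resolutions for points on a conic are due to Catalisano \cite{Cat} and, for
singular conics and infinitely near points, to Harbourne \cite{FreeRes}.
Maximal rank for nef $F$ was proved by Fitchett \cite{Fi} for six general
points and by Guardo and Harbourne \cite{GH1} for six distinct points. It
can fail for seven general points \cite{Alg}.

The proof in \cite{GH2} starts from a list of the 90 unordered types with
$-K_X$ nef. The results just mentioned cover 33 of them. For each of the
other 57, one finds generators of the nef cone, tests sums of generators
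against the bounds on the kernel and cokernel of $\mu_F$ from
\cite{IGP,FHH}, and uses induction along the infinite families that remain.
In the case presented there in detail, the lists to be tested have 58, 140
and 150 classes. We know of no earlier proof that avoids such checking.

\subsection*{Results}
We prove in Theorem \ref{main} that $\mu_F$ has maximal rank for every nef
$F$ and for \emph{any} six essentially distinct points. This contains
\cite[Theorem 4.3]{GH2}, and it also covers the configurations with $-K_X$
not nef, which that paper sets aside. Corollary \ref{betti} gives the graded
Betti numbers. None of the results recalled above is used; in particular,
the list of 90 types is neither needed nor reproved.

The idea is to restrict the bundle $M=\pi^*\Omega_{\pr^2}(1)$ to a curve $C$
in $|F|$ itself. If $F^2>0$ and $\mu_F$ is not surjective, duality gives a
surjection $M(-K_X)|_C\to\OO_C$. It kills two global sections of $M(-K_X)$,
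and their determinant is a nonzero section of $5L-2(E_1+\cdots+E_6)$ which
vanishes on $C$. This forces $F$ to be that very class, and for that class
$\mu_F$ is injective.

Several ingredients are borrowed. The bundle $M$ and its restrictions to
rational curves are applied to fat points by Gimigliano, Harbourne and Id\`a
\cite{GHI}, who trace the use of the cotangent bundle to Hirschowitz. Lemma
\ref{filt} is the sheaf version of the bounds of \cite{IGP,FHH}. Kernel
bundles and determinants of pairs of sections are standard tools in the
study of linear series; see \cite{Laz}. Sections \ref{bkgd} and \ref{types}
contain known facts, with proofs for completeness. The new argument is the
proof of Proposition \ref{surj}.

\section{Background}\label{bkgd}

We take for granted Riemann--Roch, Serre duality, adjunction, the vanishing
$h^1(X,\OO_X)=0$, the inequality $F^2\ge0$ for nef $F$, and the Hodge index
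theorem: the orthogonal complement of a class of positive self-intersection
is negative definite.

If $D\cdot L\ge0$, then $h^2(X,D)=h^0(X,K_X-D)=0$ because $L$ is nef, so
\begin{equation}\label{RR}
h^0(X,D)-h^1(X,D)=\chi(D)=(D^2-K_X\cdot D)/2+1.
\end{equation}
In particular $h^0(X,-K_X)\ge4$. Since $K_X^2=3$, the index theorem then
gives $-K_X\cdot G>0$ for every nonzero nef class $G$.

We say that $D$ \emph{moves} if $h^0(X,D)\ge2$. In that case the moving part
of $|D|$ is a nonzero nef class. Part (a) of the next lemma and the method
of its proof are Harbourne's \cite{Proc,ARS}. Part (c) is Ramanujam's
connectedness lemma \cite{Ram}.

\begin{lem}\label{nef}
Let $F$ be a nef class on $X$.
\begin{itemize}
\item[(a)] The system $|F|$ is nonempty and has no fixed components, and
$h^1(X,F)=0$.
\item[(b)] If $F^2>0$, then $F\cdot D>0$ for every class $D$ that moves.
\item[(c)] If $F^2>0$, then $H^0(C,\OO_C)=k$ for every $C\in|F|$, and hence
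$F^2+K_X\cdot F=-2\chi(\OO_C)\ge-2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{RR}, $|F|$ is nonempty. Write a general member as $G+\Phi$,
where $\Phi$ is the fixed part. Components of members of $|F|$ have bounded
degree with respect to each ample class, so they lie in finitely many
classes. Hence only finitely many of them have negative self-intersection,
and the general $G$ contains none of these. So every component $\Gamma$ of
$G$ is nef. If $\Gamma\le G'\le G$, then
$$G'\cdot\Gamma\ge\Gamma^2>\Gamma^2+K_X\cdot\Gamma=\deg\omega_\Gamma,$$
so $h^1(\OO_\Gamma(G'))=0$. Adding the components of $G$ one at a time gives
$h^1(X,G)=0$. As $h^0(X,G)=h^0(X,F)$, it follows that $h^0(\OO_\Phi(F))=0$.

On the other hand $\Phi$ does not move, while $-K_X$ does. Thus
$h^1(\OO_\Phi)\le h^2(X,-\Phi)=h^0(X,K_X+\Phi)=0$. If $\Phi\ne0$, we get the
contradiction $\chi(\OO_\Phi(F))=F\cdot\Phi+h^0(\OO_\Phi)>0$. So $\Phi=0$,
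and $h^1(X,F)=0$.

(b) If $G$ is the moving part of $|D|$, then $F\cdot D\ge F\cdot G$, and
$F\cdot G>0$ by the index theorem.

(c) Suppose $0<C'<C$. Write $C'=aF+U$ over $\mathbf Q$, with $U\cdot F=0$.
Then $0\le a\le1$, so
$$C'\cdot(C-C')=a(1-a)F^2-U^2\ge0.$$
Equality would force $U=0$ and $a\in\{0,1\}$, which is impossible. So some
component $\Gamma$ of $C-C'$ has $C'\cdot\Gamma>0$, and the sequence
$$0\to\OO_\Gamma(-C')\to\OO_{C'+\Gamma}\to\OO_{C'}\to0$$
gives $h^0(\OO_{C'+\Gamma})\le h^0(\OO_{C'})$. Starting from a prime $C'$
and repeating, we obtain $h^0(\OO_C)=1$.
\end{proof}

\section{Configuration Types}\label{types}

Here we recall from \cite{Proc,GH1} how the configuration type lets one pass
from an arbitrary class to a nef one. This is used for Corollary
\ref{betti}, but not for Theorem \ref{main}.

A prime divisor on $X$ has class either $E_i$ minus a sum of distinct $E_l$
with $l>i$, or $eL-\sum a_iE_i$ with $e>0$ and $0\le a_i\le e$. Hence
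$W=64L-\sum 2^{6-i}E_i$ meets every prime divisor positively. Given a class
$F$, begin with $D=F$. As long as $W\cdot D\ge0$ and some $C\in\NEG(X)$ has
$D\cdot C<0$, subtract $C$ from $D$. Each step lowers $W\cdot D$, so the
process ends. We call the final $D$ a \emph{reduction} of $F$.

\begin{prop}\label{reduce}
Let $D$ be a reduction of $F$. If $D\cdot L\ge0$ and $\chi(D)>0$, then $D$
is nef and $h^0(X,F)=h^0(X,D)=\chi(D)$. Otherwise $h^0(X,F)=0$.
\end{prop}

\begin{proof}
No step changes $h^0$. If $D$ is effective, then $W\cdot D\ge0$, so the
process ended because $D$ meets all of $\NEG(X)$ nonnegatively. All other
prime divisors are nef, so $D$ is nef. Then $D\cdot L\ge0$, and
$\chi(D)=h^0(X,D)>0$ by Lemma \ref{nef}(a). Conversely, these two
inequalities make $D$ effective by \eqref{RR}.
\end{proof}

\section{Resolutions}\label{resols}

Define a rank two bundle $M$ by the pullback of the Euler sequence,
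$$0\to M\to H^0(X,L)\otimes\OO_X\to\OO_X(L)\to0.$$
Taking cohomology shows that $H^1(X,M)=0$ and that, for every class $D$,
\begin{equation}\label{kercok}
\ker\mu_D=H^0(X,M(D)),\qquad \operatorname{cok}\mu_D\subseteq H^1(X,M(D)).
\end{equation}

\begin{lem}\label{filt}
If $p_j$ is a proper point, there is an exact sequence
$$0\to\OO_X(E_j-L)\to M\to\OO_X(-E_j)\to0.$$
\end{lem}

\begin{proof}
Choose coordinates $x,y,z$ with $x$ and $y$ vanishing at $p_j$. Local
sections of $M$ are triples of functions $(a,b,c)$ with $ax+by+cz=0$. The
forms $x,y$ generate the subsheaf $\OO_X(L-E_j)$ of $\OO_X(L)$, and $z$ has
no zero on $E_j$. So the map $(a,b,c)\mapsto c$ has image $\OO_X(-E_j)$. Its
kernel is that of the surjection $(x,y):\OO_X^2\to\OO_X(L-E_j)$, which is
$\OO_X(E_j-L)$ by taking determinants.
\end{proof}

\begin{rem}\label{notation}
Let $F=dL-\sum m_iE_i$ be nef, and put $m=\max m_i$. All $m_i$ are
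nonnegative, and $m\le d$ since $F^2\ge0$. If $p_i$ is infinitely near
$p_j$, then $E_j-E_i$ is effective, so $m_j\ge m_i$. Hence there is a proper
point $p_j$ with $m_j=m$. We keep the notation $d$, $m$, $j$ in the next two
results.
\end{rem}

\begin{prop}\label{surj}
If $F$ is nef, $F^2>0$ and $\mu_F$ is not surjective, then
$F=5L-2(E_1+\cdots+E_6)$.
\end{prop}

\begin{proof}
Put $N=M(-K_X)$. Lemma \ref{filt} gives an exact sequence
$$0\to\OO_X(Q)\to N\to\OO_X(P)\to0,$$
where $Q=2L-\sum_{i\ne j}E_i$ and $P=-K_X-E_j$. We have $\chi(Q)=1$ and
$\chi(P)=2$, so by \eqref{RR} we may fix a nonzero section
$u_0\in H^0(X,Q)\subseteq H^0(X,N)$ and linearly independent sections
$v_1,v_2\in H^0(X,P)$. By Lemma \ref{nef}(a), there is a $C\in|F|$ such that
neither $u_0$ nor $v_1$ vanishes identically on any component of $C$.

\smallskip
\emph{Step 1: duality on $C$.}
By \eqref{kercok}, $H^1(X,M(F))\ne0$. Since $H^1(X,M)=0$, the sequence
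$0\to M\to M(F)\to M(F)|_C\to0$ shows that $H^1(C,M(F)|_C)\ne0$. As
$\omega_C=\OO_C(K_X+F)$, Serre duality gives a nonzero homomorphism
$$\tau:N|_C\to\OO_C.$$

We use the following observation. Suppose $\sigma:\OO_C(D)\to\OO_C$ is
nonzero and $v\in H^0(X,D)$ vanishes identically on no component of $C$.
Then $v|_C$ is locally a nonzerodivisor, so $\sigma(v)\ne0$. By Lemma
\ref{nef}(c), $\sigma(v)$ is a nonzero constant. Hence $\sigma$ is an
isomorphism and $F\cdot D=0$.

Since $P$ moves, $F\cdot P>0$, so by the observation $\tau$ cannot factor
through $\OO_C(P)$. Thus $\tau$ is nonzero on $\OO_C(Q)$. Applying the
observation again, we may scale $\tau$ so that $\tau(u_0)=1$, and we have
$F\cdot Q=0$. The last equation gives
\begin{equation}\label{degrees}
2d=\sum_{i\ne j}m_i\le5m,\qquad -K_X\cdot F=d-m,\qquad F\cdot P=d-2m.
\end{equation}

\smallskip
\emph{Step 2: a determinant that vanishes on $C$.}
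Because $F\cdot Q=0$, the class $Q$ does not move, so $h^1(X,Q)=0$ by
\eqref{RR}. Hence $v_1,v_2$ lift to linearly independent sections $u_1,u_2$
of $N$. The functions $\tau(u_i)$ are constant, so after subtracting
multiples of $u_0$ we may assume $\tau(u_1)=\tau(u_2)=0$. Since $\tau$ is
surjective, its kernel is a line bundle on $C$. Therefore the section
$u_1\wedge u_2$ of $\det N=\OO_X(P+Q)$ vanishes on the scheme $C$.

\smallskip
\emph{Step 3: the determinant is not zero.}
Suppose $u_1\wedge u_2=0$. Then $u_1,u_2$ generate a subsheaf of $N$ of rank
one. Its double dual is an invertible subsheaf $\OO_X(A)\subset N$
containing both sections, so $A$ moves. Put $B=-K_X-A$. By \eqref{kercok},
$\ker\mu_B=H^0(X,N(-A))\ne0$. Multiplication by a single nonzero section is
injective, so $B$ moves too.

By Lemma \ref{nef}(b), both $A$ and $B$ meet both $L$ and $F$ positively.
As $(A+B)\cdot L=3$, one of the two has intersection $1$ with $L$. Its
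moving part is then a nef class $L-\sum a_iE_i$. Here $a_i\ge0$ and
$\sum a_i^2\le1$, so this class is $L$ or some $L-E_i$. Thus one of
$F\cdot A$ and $F\cdot B$ is at least $d-m$, and the other is positive. This
gives $-K_X\cdot F>d-m$, contrary to \eqref{degrees}.

\smallskip
\emph{Step 4: conclusion.}
By Steps 2 and 3, $P+Q-F$ is effective. Intersecting with $F$ gives
$F^2\le d-2m$. Lemma \ref{nef}(c) and \eqref{degrees} give $F^2\ge d-m-2$,
so $m\le2$. Also $d-2m\ge F^2\ge1$, so
$$4m+2\le2d=\sum_{i\ne j}m_i\le5m.$$
Hence $m=2$ and equality holds throughout; that is, $d=5$ and every $m_i$
is $2$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be the blow up of $\pr^2$ at any six essentially distinct points,
over an algebraically closed field. Then $\mu_F$ has maximal rank for every
nef class $F$ on $X$. More precisely, $\mu_F$ is injective if
$F=5L-2(E_1+\cdots+E_6)$, or if $F^2=0$ and $m<d$. In all other cases it is
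surjective.
\end{thm}

\begin{proof}
In the two cases where injectivity is claimed we have $F^2<m$ and $F^2<d-m$.
So the nef class $F$ meets both $F-E_j$ and $F-L+E_j$ negatively, and
neither class is effective. By Lemma \ref{filt} and \eqref{kercok},
$\ker\mu_F=0$.

If $m=d$, then $F^2\ge0$ forces $F=d(L-E_j)$. In this case $\mu_F$ is
surjective because the $d$th power of the ideal of $p_j$ is generated in
degree $d$. Every remaining $F$ has $F^2>0$, and $\mu_F$ is surjective by
Proposition \ref{surj}.
\end{proof}

The procedure of \cite{GH1,GH2} for finding graded Betti numbers therefore
works for all six point configurations.

\begin{cor}\label{betti}
Let $Z=m_1p_1+\cdots+m_6p_6$ be supported at any six essentially distinct
points, and let $h(t)=\dim I(Z)_t$. Then $h$ and the graded Betti numbers of
$I(Z)$ depend only on the $m_i$ and the ordered configuration type. If
$h(t)=0$, then $g_{t+1}=h(t+1)$. If $h(t)>0$ and $D$ is a reduction of
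$F(Z,t)$, then
$$g_{t+1}=h(t+1)-\min\{3h(t),\ h(t)+D\cdot L+2\}.$$
\end{cor}

\begin{proof}
Proposition \ref{reduce} computes $h$ and $D$ from the given data. The case
$h(t)=0$ is clear, so assume $h(t)>0$; then $D$ is nef. Multiplication by an
equation of the subtracted curves identifies the image of $\mu_D$ with that
of $\mu_{F(Z,t)}$. By Theorem \ref{main}, the dimension of this image is the
smaller of $3h^0(X,D)=3h(t)$ and $h^0(X,D+L)$. The latter is
$h(t)+D\cdot L+2$ by Lemma \ref{nef}(a) and \eqref{RR}. Finally, $h$ and the
$g_t$ determine the $s_t$ by exactness of \eqref{res}.
\end{proof}

\section{Examples}\label{exmpls}

We end with a family of examples for which $-K_X$ is not nef. Take an
irreducible nodal cubic. Let $p_1$ be its node, let $p_2,p_3$ be the points
infinitely near $p_1$ given by the two branches, and let $p_4,p_5,p_6$ be
distinct smooth points of the cubic. Then $E_1-E_2-E_3$ is the class of a
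prime divisor meeting $-K_X$ negatively. The class
$P=3L-2E_1-E_2-\cdots-E_6$ of the proper transform of the cubic has $P^2=0$
and is nef.

For $r\ge1$, let $Z=2rp_1+rp_2+\cdots+rp_6$, so that $F(Z,t)=rP+(t-3r)L$.
For $t<3r$ this class meets $P$ negatively, so $h(t)=0$. For $t\ge3r$ it is
nef, and \eqref{RR} gives
$$h(3r)=r+1,\qquad h(3r+1)=4r+3,\qquad h(3r+2)=7r+6.$$
By Theorem \ref{main}, $\mu_{F(Z,t)}$ is injective for $t=3r$ and surjective
for $t>3r$. So $g_{3r}=r+1$ and $g_{3r+1}=r$, and there are no other
generators. The syzygy module has rank $2r$, and the value of $h(3r+2)$
gives $s_{3r+2}=2r$. The minimal free resolution is thus
$$0\to R[-3r-2]^{2r}\to R[-3r-1]^{r}\oplus R[-3r]^{r+1}\to I(Z)\to0.$$

\end{document}
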